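\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\SP}{\Sigma_n{\downarrow}\Pi_n}
\newcommand{\Bn}{\mathcal B(\Sigma_n)}
\newcommand{\Bm}{\mathcal B(\Sigma_m)}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sen}[1]{\langle#1\rangle}

\title{Guaspari's problem on exactly conservative sentences\\ for all Boolean combinations of quantifier classes}
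\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guaspari asked for which $\Gamma$ and $\Theta$ there is a sentence that is essentially $\Theta$ and exactly hereditarily $\Gamma$-conservative over a given extension of $\PA$. Kogure and Kurahashi answered this for five classes $\Theta$ at each arithmetical level. We give a decidable necessary and sufficient condition for every class $\Theta$ defined by a Boolean term in sentences of prescribed, possibly different, quantifier complexities, and for all finite intersections of such classes. New obstructions appear, some arbitrarily far above $\Gamma$. We also treat finite and infinite r.e.\ families of theories, and we solve both problems of Kogure and Kurahashi on simultaneous hereditary $\Delta_n$-conservativity.
\end{abstract}

\section{Introduction}

A \emph{theory} is a consistent r.e.\ extension of $\PA$ in the language of arithmetic. Subtheories are required to contain $\PA$. A \emph{family} $\cT=(T_i)$ is a nonempty, finite or infinite, uniformly r.e.\ sequence of theories. A single theory counts as a family. Always $m,n\ge1$. Classes of sentences are closed under $\PA$-provable equivalence, $\Bn$ is the class of Boolean combinations of $\Sigma_n$ sentences, and $\Th_\Lambda(T)$ is the set of theorems of $T$ in the class $\Lambda$.

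A sentence $\varphi$ is \emph{$\Lambda$-conservative} over $V$ if $\Th_\Lambda(V+\varphi)=\Th_\Lambda(V)$. It is \emph{$\Delta_n$-conservative} if this holds for the class $\Delta_n(V)$ of sentences that are $V$-equivalent both to a $\Sigma_n$ and to a $\Pi_n$ sentence. It is \emph{$\SP$-conservative} if $V+\varphi\vdash\sigma\wedge\pi$ implies $V\vdash\sigma\vee\pi$ for all $\sigma\in\Sigma_n$ and $\pi\in\Pi_n$. It is \emph{hereditarily} conservative over $\cT$ if it is conservative over every subtheory of every $T_i$. All these properties pass from $\varphi$ to its consequences over $\PA$.

Throughout, $\Gamma$ is one of the six notions in the table below, and $n$ is its level. Call a sentence \emph{new} if no $T_i$ proves it. Following \cite{KK}, $\varphi$ is \emph{exactly hereditarily $\Gamma$-conservative} over $\cT$, or \emph{$\Gamma$-exact} for short, if it is hereditarily $\Gamma$-conservative over $\cT$ and satisfies the second column. There $\sigma\in\Sigma_n$ and $\pi\in\Pi_n$.
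\[
\begin{array}{c|l|c|c}
\Gamma&\PA+\varphi\text{ proves}&\Gamma^*&E(\Gamma)\\ \hline
\Delta_n&\text{some }\sigma\wedge\pi\text{ with }\sigma\vee\pi\text{ new}&\Sigma_n&C(\Sigma_n)\\
\SP&\text{some }\sigma\wedge\pi\text{ with }\sigma\text{ and }\pi\text{ new}&\Sigma_n\wedge\Pi_n&C(\Sigma_n)\text{ and }C(\Pi_n)\\
\Sigma_n&\text{a new }\Pi_n\text{ sentence}&\Pi_n&C(\Sigma_n)\\
\Pi_n&\text{a new }\Sigma_n\text{ sentence}&\Sigma_n&C(\Pi_n)\\
\Sigma_n\wedge\Pi_n&\text{a new }\Bn\text{ sentence}&\Bn&C(\Sigma_n\wedge\Pi_n)\\
\Bn&\text{a new }\Delta_{n+1}(\PA)\text{ sentence}&\Delta_{n+1}(\PA)&C(\Bn)
\end{array}
\]
The table also defines a class $\Gamma^*$ and a condition $E(\Gamma)$ on $\cT$. Here $C(\Lambda)$ says that $T_j+H_\Lambda$ is consistent for every $j$, where $H_\Lambda=H_\Lambda(\cT)$ is given by
\[
H_\Lambda=\bigcup_i\Th_\Lambda(T_i)\quad(\Lambda\neq\Delta_n),\qquad
H_{\Delta_n}=\bigcup_i\Th_{\Pi_n}\bigl(\PA+\Th_{\Sigma_n}(T_i)\bigr).
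\]
A single theory satisfies all these conditions.

A sentence is \emph{essentially $\Theta$} over $\cT$ if it lies in $\Theta$ and is not equivalent, in any $T_i$, to a member of a class $\Theta'$ with $\Theta\not\subseteq\Theta'$. This depends on the range of $\Theta'$. For us $\Theta'$ ranges over all the pattern classes defined below.

\subsection{Previous results}

Guaspari \cite[Theorem 2.6]{Gua} constructed $\Gamma$-exact, essentially $\Theta$ sentences when $\Gamma$ and $\Theta$ are among the $\Sigma_m$ and $\Pi_m$ and $\Theta\supseteq\Gamma^*$. He asked whether every reasonable combination occurs \cite[p.~62]{Gua}. The best previous answer known to us is the main theorem of Kogure and Kurahashi \cite[Theorem 10.3]{KK}. They let $\Theta$ and $\Theta'$ range over
\[
\Delta_m(\PA),\quad \Sigma_m,\quad \Pi_m,\quad \Sigma_m\wedge\Pi_m,\quad \Bm.
\]
They prove that over a single theory such a sentence exists whenever $\Theta\supseteq\Gamma^*$, except when $\Theta=\Sigma_n\wedge\Pi_n$ and $\Gamma\in\{\Sigma_n,\Pi_n\}$. Their sequel \cite{KK2} studies a different question, the conservativity of both $\varphi$ and $\neg\varphi$.

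Simultaneous hereditary $\Sigma_n$- and $\Pi_n$-conservativity were analysed by Bennet \cite{Ben} for two theories and by Kurahashi, Okawa, Shavrukov and Visser \cite{KOSV} for families. For two theories, \cite{KK} determines when $\Gamma$-exact sentences exist, for every $\Gamma$ except $\Delta_n$. Two problems on $\Delta_n$ are left open there \cite[Problems 6.5 and 6.8]{KK}.

\subsection{Pattern classes}

A \emph{frame} is a nonempty set with preorders $\le_1,\le_2,\dots$ such that $p\le_{m+1}q$ implies $p\equiv_mq$, that is, $p\le_mq\le_mp$. In a finite frame we also require $\le_m$ to be equality for large $m$. A \emph{morphism} is a map preserving every $\le_m$.

Let $S$ be the Stone space of completions of $\PA$. Write $[V]$ and $[\varphi]$ for the sets of completions containing $V$ and $\varphi$. The space $S$ is a frame under
\[
x\le_my\iff x\cap\Sigma_m\subseteq y .
\]
An \emph{assignment} is a continuous morphism $f$ from $S$ to a finite, discrete frame $P$. For $B\subseteq P$, let $\sen{f\in B}$ be a sentence defining the clopen set $f^{-1}(B)$.

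A \emph{pattern} is a pair $\bP=(P,A)$ with $P$ a finite frame and $A\subseteq P$. We say that the points of $A$ have label $1$ and the others label $0$. Its \emph{class} is
\[
\Theta(\bP)=\{\sen{f\in A}: f\colon S\to P\text{ an assignment}\}.
\]
Pattern classes include the following (see Section~\ref{s:pre}).
\begin{itemize}
\item For every Boolean term $t$ and levels $n_1,\dots,n_k$, the class of sentences $t(\sigma_1,\dots,\sigma_k)$ with $\sigma_l\in\Sigma_{n_l}$. Such classes make up Selivanov's fine hierarchy \cite{Sel91,Sel95}.
\item All nonempty finite intersections of pattern classes, for example $\Delta_m(\PA)$.
\end{itemize}

A \emph{homomorphism} $(P,A)\to(Q,B)$ is a morphism preserving labels. A pattern is \emph{reduced} if every homomorphism from it to itself is onto. A finite frame is a \emph{tree} if it has a $\le_1$-least point and, for every $m$, any two points with a common $\le_m$-upper bound are $\le_m$-comparable. By Proposition~\ref{normal}, it suffices to consider reduced tree patterns.

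\subsection{New results}

Let $\up$ and $\dn$ denote upward and downward closure under $\le_n$. For a subset $A$ of a tree put
\[
\begin{aligned}
\cl_{\Delta_n}A&=\up\dn A,&\cl_{\SP}A&=\up A\cup\dn A,&\cl_{\Sigma_n}A&=\up A,\\
\cl_{\Pi_n}A&=\dn A,&\cl_{\Sigma_n\wedge\Pi_n}A&=\up A\cap\dn A,&\cl_{\Bn}A&=\{p:\exists a\in A\ p\equiv_na\}.
\end{aligned}
\]

\begin{defn}\label{admit}
A tree pattern $(P,A)$ \emph{admits} $\Gamma$ if the following hold.
\begin{enumerate}
\item[(a)] $A\neq P$ and $\cl_\Gamma A=P$.
\item[(b)] If $\Gamma$ is $\Delta_n$ or $\SP$, then $\dn A\neq A$. If $\Gamma$ is $\SP$, then also $\up A\neq A$.
\item[(c)] If $\Gamma$ is $\Delta_1$, $\Sigma_1\dn\Pi_1$ or $\Pi_1$, then some $\le_1$-least point lies outside $A$.
\end{enumerate}
\end{defn}

\begin{main}\label{A}
Let $\bP$ be a reduced tree pattern.
\begin{enumerate}
\item For every theory $T$ and every $\Gamma$, there is a sentence that is essentially $\Theta(\bP)$ and $\Gamma$-exact over $T$ if and only if $\bP$ admits $\Gamma$.
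\item For every family $\cT$ and every $\Gamma\neq\SP$, there is such a sentence over $\cT$ if and only if $\bP$ admits $\Gamma$ and $\cT$ satisfies $E(\Gamma)$.
\item For $\Gamma=\SP$ and every family $\cT$ satisfying $C(\Bn)$, there is such a sentence over $\cT$ if and only if $\bP$ admits $\Gamma$.
\end{enumerate}
\end{main}

Part 1 contains \cite[Theorem 10.3]{KK}. Section~\ref{s:ex} derives that theorem and gives the explicit answer for the whole difference hierarchy. The statement of part 2 is false for $\SP$ (Example~\ref{fail}), and we do not claim that the hypothesis on $\cT$ in part 3 is necessary. If the essential complexity is not prescribed, no case is left out:

\begin{main}\label{B}
Let $\cT$ be any family.
\begin{enumerate}
\item For every $\Gamma$, a $\Gamma$-exact sentence over $\cT$ exists if and only if $E(\Gamma)$ holds. It can then be taken in $\Gamma^*$.
\item A new, hereditarily $\Delta_n$-conservative sentence over $\cT$ exists if and only if $C(\Delta_n)$ holds. It can then be taken in $\Sigma_n$.
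\end{enumerate}
\end{main}

Part 1 includes the known cases mentioned above. The $\Delta_n$ statements are new even for two theories, where they solve \cite[Problems 6.5 and 6.8]{KK}:

\begin{cor}\label{two}
Let $T,U$ be theories and let $\Theta\supseteq\Sigma_n$.
\begin{enumerate}
\item Some $\Theta$ sentence is $\Delta_n$-exact over $(T,U)$ if and only if both $T+\Th_{\Pi_n}(U)$ and $U+\Th_{\Pi_n}(T)$ are consistent.
\item Some $\Theta$ sentence is new and hereditarily $\Delta_n$-conservative over $(T,U)$ if and only if at least one of these two sets is consistent.
\end{enumerate}
\end{cor}

The order $\le_1$ on completions goes back to Jensen and Ehrenfeucht \cite{JE}. The idea of studying fine hierarchies through finite labelled trees in a dual space is Selivanov's \cite{Sel12}. Our proofs use only standard facts about $\PA$, as in \cite{HP,Lin}.

\section{Preliminaries}\label{s:pre}

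By the usual compactness argument, $\varphi\in\Sigma_m$ if and only if $[\varphi]$ is upward closed under $\le_m$. Likewise $\Pi_m$ corresponds to downward closure and $\Bm$ to closure under $\equiv_m$. By $\Sigma_1$-completeness, $\Th(\mathbb N)$ is $\le_1$-least in $S$.

Given levels $n_1,\dots,n_k$, order $\{0,1\}^k$ by letting $p\le_mq$ mean that $p_l=q_l$ when $n_l<m$ and $p_l\le q_l$ when $n_l=m$. Assignments to this frame are exactly the truth-value maps of tuples $\sigma_l\in\Sigma_{n_l}$. So Boolean terms define pattern classes. The intersection of the classes of $(P,A)$ and $(Q,B)$ is the class of $\{(p,q):p\in A\Leftrightarrow q\in B\}$, ordered coordinatewise and labelled by the common label.

An \emph{$m$-component} of a tree is a connected component under $\le_m$-comparability. It has a $\le_m$-least point, and its points are $\equiv_i$-equivalent for all $i<m$. Note that $\cl_{\Delta_n}A$ is the union of the $n$-components meeting $A$.

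\begin{lem}\label{list}
Let $\sigma_1,\dots,\sigma_k\in\Sigma_m$. There is a continuous map $L$ sending each $x\in S$ to a repetition-free list of $\{l:\sigma_l\in x\}$, such that $L(x)$ is an initial segment of $L(y)$ whenever $x\le_my$.
\end{lem}
\begin{proof}
Write $\sigma_l$ as $\exists u\,\theta_l(u)$ with $\theta_l\in\Pi_{m-1}$. Inside $\PA$, order the true $\sigma_l$ by their least witnesses, breaking ties by index. For $a\ne b$, the statement ``$\sigma_a$ is true, and $\sigma_b$ is false or comes after $\sigma_a$'' is a $\Sigma_m$ witness comparison. So it passes from $x$ to $y$ when $x\le_my$.
\end{proof}

We use three familiar consequences.
\begin{enumerate}
\item[(F1)] The sentences ``$l$ heads the list'' are $\Sigma_m$ and are computed effectively from the $\sigma_l$. Provably in $\PA$, they are pairwise exclusive, they imply the respective $\sigma_l$, and their disjunction is equivalent to $\bigvee_l\sigma_l$.
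\item[(F2)] For $\alpha\in\Sigma_m$ and $\beta\in\Pi_m$ there are $\alpha'\in\Sigma_m$ and $\beta'\in\Pi_m$ with
\[
[\alpha\wedge\beta]\subseteq[\alpha']\subseteq[\beta']\subseteq[\alpha\vee\beta].
\]
Indeed, (F1) applied to $\alpha,\neg\beta$ gives $\alpha',\neg\beta'$.
\item[(F3)] Points $x,y\in S$ with a common $\le_m$-upper bound are $\le_m$-comparable. Otherwise apply the lemma to $\Sigma_m$ sentences $\sigma_1\in x\setminus y$ and $\sigma_2\in y\setminus x$.
\end{enumerate}

For $\Lambda=\Sigma_m,\Pi_m,\Bm$ there is a partial truth predicate $\True_\Lambda$ of complexity $\Sigma_m,\Pi_m,\Delta_{m+1}(\PA)$, respectively. It applies to sentences literally of the given form. The relativized proof predicate
\[
\Prf^\Lambda_V(v,u):\equiv\exists w\le u\,\bigl(\Lambda(w)\wedge\True_\Lambda(w)\wedge\Prf_V(w\dot\to v,u)\bigr)
\]
has the same complexity. For $x\in[V]$ and any sentence $\theta$,
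\begin{equation}\label{R}
V+(x\cap\Lambda)\vdash\theta\iff\Prf_V^\Lambda(\gn\theta,\bar p)\in x\text{ for some }p\in\omega,
\end{equation}
and in that case $\theta\in x$.

The next lemma is from \cite[Sections 5 and 6]{KK}. We include the short proof.

\begin{lem}\label{basic}
Let $\sigma\in\Sigma_n$ and $\pi\in\Pi_n$.
\begin{enumerate}
\item If $\pi$ is $\Delta_n$-conservative over $V$, in particular if it is $\SP$-conservative, then it is $\Sigma_n$-conservative over $V$.
\item If $\sigma$ is $\SP$-conservative over $V$, then it is $\Pi_n$-conservative over $V$.
\item If $\sigma$ is hereditarily $\Pi_n$-conservative over $T$ and $\pi$ is hereditarily $\Sigma_n$-conservative over $T+\sigma$, then $\sigma\wedge\pi$ is hereditarily $\SP$-conservative over $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha\in\Sigma_n$ and $\beta\in\Pi_n$.

1. Suppose $V+\pi\vdash\alpha$. Apply (F1) to $\alpha,\neg\pi$, obtaining $\alpha',\alpha''$. Then $V\vdash\alpha'\leftrightarrow\neg\alpha''$ and $V+\pi\vdash\alpha'$. Hence $V\vdash\alpha'$, so $V\vdash\alpha$.

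2. If $V+\sigma\vdash\beta$, then $V\vdash\sigma\vee\beta$, so $V\vdash\beta$.

3. Let $V$ be a subtheory of $T$ with $V+\sigma+\pi\vdash\alpha\wedge\beta$, and use (F2). We get in turn $V+\sigma\vdash\alpha'$, $V+\sigma\vdash\beta'$, $V\vdash\beta'$ and $V\vdash\alpha\vee\beta$.
\end{proof}

\section{Families of theories: proof of Theorem \ref{B}}

Fix a family $\cT$, and write $\cT+\theta$ for $(T_i+\theta)$. For $\Lambda\ne\Delta_n$, the arguments in the next two lemmas are adapted from \cite{Gua,Haj,Lin84,Ben}.

\begin{lem}\label{nec}
Let $\Lambda\in\{\Delta_n,\Sigma_n,\Pi_n,\Sigma_n\wedge\Pi_n,\Bn\}$. If $\varphi$ is hereditarily $\Lambda$-conservative over $\cT$, then $\PA+\neg\varphi\vdash H_\Lambda$. Hence, if $\varphi$ is also new, $C(\Lambda)$ holds.
\end{lem}
\begin{proof}
Let $\beta\in H_\Lambda$. If $\Lambda\neq\Delta_n$, put $V=\PA+(\varphi\to\beta)$. If $\Lambda=\Delta_n$, take a $\Sigma_n$ theorem $\alpha$ of some $T_i$ with $\PA\vdash\alpha\to\beta$, and put $V=\PA+(\varphi\to\beta)+(\beta\to\alpha)$. Then $\beta\in\Delta_n(V)$.

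In both cases $V$ is a subtheory of some $T_i$ and $V+\varphi\vdash\beta$, so $V\vdash\beta$. Since $\PA+\neg\varphi+\neg\beta\vdash V$, we get $\PA+\neg\varphi\vdash\beta$.
\end{proof}

\begin{lem}\label{fix}
Let $\Lambda$ be $\Delta_n$, $\Pi_n$, $\Sigma_n$ or $\Bn$. Let $X$ be an r.e.\ set of sentences, closed under $\PA$-equivalence, that contains no finite (possibly empty) conjunction of members of $H_\Lambda$. Then there is $\chi\notin X$ such that $\neg\chi$ is hereditarily $\Lambda$-conservative over $\cT$. Moreover $\chi$ is $\Pi_n$, $\Pi_n$, $\Sigma_n$ or $\Delta_{n+1}(\PA)$, respectively.

In particular, if $(W_j)$ is a family with every $W_j+H_\Lambda$ consistent, then $\neg\chi$ can be taken unprovable in every $W_j$.
\end{lem}
\begin{proof}
Define sets $R(\chi)$, uniformly r.e.\ in $\chi$, as follows. For $\Lambda\ne\Delta_n$, $R(\chi)$ consists of the sentences $\beta$ of the form $\Lambda$ with $T_i+\neg\chi\vdash\beta$ for some $i$. For $\Lambda=\Delta_n$, it consists of the $\beta$ of the form $\Pi_n$ such that, for some $i$ and some $\alpha\in\Sigma_n$,
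\[
T_i+\neg\chi\vdash\beta,\qquad \PA\vdash\alpha\to\beta,\qquad T_i\vdash\beta\to\alpha .
\]
Fix primitive recursive enumerations of $X$ and $R$. Using the appropriate truth predicate, let $G(v,u)$ say that all sentences enumerated into $R(v)$ by stage $u$ are true. Let $X(v,u)$ say that $v$ is enumerated into $X$ at stage $u$. Choose $\chi$ so that $\PA$ proves
\[
\begin{aligned}
\chi&\leftrightarrow\forall u\,\bigl(\forall w<u\,\neg X(\gn\chi,w)\to G(\gn\chi,u)\bigr)&&\text{if }\Lambda=\Delta_n,\Pi_n,\\
\chi&\leftrightarrow\exists u\,\bigl(u\text{ is least with }X(\gn\chi,u),\text{ and }G(\gn\chi,u)\bigr)&&\text{if }\Lambda=\Sigma_n,\Bn.
\end{aligned}
\]
Then $\chi$ has the stated complexity. For $\Bn$, use that the least $u$ is unique and that its existence is $\Sigma_1$.

Suppose $\chi\in X$. Then $\chi$ is $\PA$-equivalent to a finite conjunction of members $\beta$ of $R(\chi)$. For each conjunct, $\PA+\chi\vdash\beta$ and $T_i+\neg\chi\vdash\beta$ for the associated $i$. So $T_i\vdash\beta$, and in the case $\Delta_n$ also $T_i\vdash\alpha$. Thus every conjunct is in $H_\Lambda$, contrary to the hypothesis on $X$.

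Hence $\chi\notin X$, and therefore $\PA+\chi\vdash R(\chi)$. Let $V$ be a subtheory of $T_i$ with $V+\neg\chi\vdash\gamma$, where $\gamma\in\Lambda$, or $\gamma\in\Delta_n(V)$ if $\Lambda=\Delta_n$. Then $\gamma$ is $V$-equivalent to a member of $R(\chi)$. For $\Delta_n$ this holds because, by (F2), we can choose the $\Sigma_n$ and $\Pi_n$ forms $\alpha,\beta$ of $\gamma$ over $V$ with $\PA\vdash\alpha\to\beta$. So $V+\chi\vdash\gamma$ as well, and $V\vdash\gamma$.

For the last statement take $X=\{\chi:W_j\vdash\neg\chi\text{ for some }j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part 2 is immediate from Lemmas \ref{nec} and \ref{fix}.

In part 1, the necessity of $E(\Gamma)$ is Lemma~\ref{nec} unless $\Gamma$ is $\Delta_n$ or $\SP$. In these two cases the witness $\pi$ of exactness is new and hereditarily $\Gamma$-conservative. By Lemma~\ref{basic} it is hereditarily $\Sigma_n$-conservative, so $C(\Sigma_n)$ holds. For $\SP$, the witness $\sigma$ gives $C(\Pi_n)$ in the same way.

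Now assume $E(\Gamma)$. For $\Gamma=\Sigma_n,\Pi_n,\Bn$, Lemma~\ref{fix} gives a new, hereditarily $\Gamma$-conservative $\Gamma^*$ sentence, which witnesses its own exactness. In each other case we use Lemma~\ref{fix} twice.

\emph{Case $\Sigma_n\wedge\Pi_n$.} Take a hereditarily $\Sigma_n$-conservative $\pi\in\Pi_n$ unprovable in every $T_j+H_{\Pi_n}$. Then take a hereditarily $\Pi_n$-conservative $\sigma\in\Sigma_n$ unprovable in every $T_j+\neg\pi$. The sentence $\sigma\vee\pi$ is as required.

\emph{Case $\Delta_n$.} Take a new, hereditarily $\Sigma_n$-conservative $\pi_0\in\Pi_n$. Then $H_{\Delta_n}(\cT+\pi_0)=H_{\Delta_n}(\cT)$. This set follows from $H_{\Sigma_n}$ over $\PA$, and hence from $\neg\pi_0$ by Lemma~\ref{nec}. So there is $\sigma_0\in\Sigma_n$, hereditarily $\Delta_n$-conservative over $\cT+\pi_0$ and unprovable in every $T_j+\neg\pi_0$.

Let $V$ be a subtheory of $T_i$ and $\delta\in\Delta_n(V)$. If $V+\pi_0+\sigma_0\vdash\delta$, then $V+\pi_0\vdash\delta$, and so $V\vdash\delta$. Thus $\sigma_0\wedge\pi_0$ is hereditarily $\Delta_n$-conservative, while $\sigma_0\vee\pi_0$ is new. By (F2) there are $\sigma\in\Sigma_n$ and $\pi\in\Pi_n$ such that
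\begin{equation}\label{D}
\sigma\text{ is hereditarily $\Delta_n$-conservative over }\cT,\qquad\PA\vdash\sigma\to\pi,\qquad\pi\text{ is new}.
\end{equation}
So $\sigma$ is $\Delta_n$-exact.

\emph{Case $\SP$.} Take a new, hereditarily $\Pi_n$-conservative $\sigma_0\in\Sigma_n$. Consider the r.e.\ sets
\begin{align*}
X_0&=\{\rho:\text{some }T_j\text{ proves }\sigma_0\vee\rho\},\\
X_1&=\{\rho:\text{some }T_j+H_{\Sigma_n}(\cT+(\sigma_0\vee\rho))\text{ is inconsistent}\}.
\end{align*}
No $\PA$-refutable sentence is in $X_0$. By $C(\Sigma_n)$, no $\PA$-provable sentence is in $X_1$. Let $\rho$ be a Rosser sentence saying ``I am enumerated into $X_1$ at a stage by which I have not been enumerated into $X_0$''. If $\rho\in X_0\cup X_1$, then $\rho$ is either provable and in $X_1$, or refutable and in $X_0$. So $\rho\notin X_0\cup X_1$.

Put $\sigma=\sigma_0\vee\rho$. This $\Sigma_n$ sentence is new and hereditarily $\Pi_n$-conservative. As $\rho\notin X_1$, some $\pi\in\Pi_n$ is hereditarily $\Sigma_n$-conservative over $\cT+\sigma$ and unprovable in every $T_j$. By Lemma~\ref{basic}(3), $\sigma\wedge\pi$ is $\SP$-exact.
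\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
By compactness, $T+\Th_{\Sigma_n}(U)$ is consistent if and only if $U+\Th_{\Pi_n}(T)$ is. So the condition in part 1 is $C(\Sigma_n)$.

It also follows that the condition in part 2 says that $T$ is consistent with $\Th_{\Sigma_n}(U)$ or with $\Th_{\Pi_n}(U)$. Over $\PA$, each of these sets implies $H_{\Delta_n}(U)$. By symmetry, the condition implies $C(\Delta_n)$. If the condition fails, there are $\alpha\in\Sigma_n$ and $\beta\in\Pi_n$ with $U\vdash\alpha\wedge\beta$ and $T\vdash\neg(\alpha\vee\beta)$. The sentence $\beta'$ of (F2) then lies in $H_{\Delta_n}(U)$ and is refuted by $T$, so $C(\Delta_n)$ fails. Now apply Theorem~\ref{B}.
\end{proof}

\section{Realizing trees}

A \emph{section} of an assignment $f\colon S\to P$ \emph{in} $V$ is a morphism $s\colon P\to[V]$ with $f\circ s=\mathrm{id}_P$. In this section we prove:

\begin{prop}\label{sections}
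For every tree $P$ and every family $(W_j)$, some assignment $S\to P$ has a section in each $W_j$.
\end{prop}

A \emph{partition} is a finite list of sentences of which, provably in $\PA$, exactly one holds. For $k=1$ the following lemma is Solovay's theorem on doubly conservative sentences \cite[Theorem 2.7]{Gua}, and we adapt the usual fixed point.

\begin{lem}\label{branch}
For every theory $V$ and $m,k\ge1$ there is a partition $\tau_0,\dots,\tau_k$, with $\tau_1,\dots,\tau_k\in\Sigma_m$, such that:
\begin{enumerate}
\item for each $x\in[V]$ there is $y\le_mx$ in $[V+\tau_0]$;
\item for each $y\in[V+\tau_0]$ and $1\le l\le k$ there is $z\ge_my$ in $[V+\tau_l]$.
\end{enumerate}
\end{lem}
\begin{proof}
By simultaneous diagonalization take $\rho_1,\dots,\rho_k\in\Sigma_m$ with
\[
\PA\vdash\rho_l\leftrightarrow\exists u\,\bigl(\Prf_V^{\Sigma_m}(\gn{\neg\tau_l},u)\wedge\forall w<u\,\neg\Prf_V^{\Pi_m}(\gn\rho,w)\bigr).
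\]
Here $\rho=\bigvee_l\rho_l$, and $\tau_1,\dots,\tau_k$ are computed from $\rho_1,\dots,\rho_k$ by (F1). Put $\tau_0=\neg\rho$. We use \eqref{R} throughout.

If 1 fails at $x$, then $V+(x\cap\Pi_m)\vdash\rho$. So $x$ contains $\rho$ and some $\Prf_V^{\Pi_m}(\gn\rho,\bar p)$. Take $l\geq1$ with $\tau_l\in x$. Then $\rho_l\in x$, and the witness $u$ in the displayed formula is at most $p$, hence standard. This gives $\neg\tau_l\in x$, a contradiction.

If 2 fails at $y$ and $l$, then $y$ contains some $\Prf_V^{\Sigma_m}(\gn{\neg\tau_l},\bar p)$. Since $\rho\notin y$, it contains no $\Prf_V^{\Pi_m}(\gn\rho,\bar q)$. Hence $\rho_l\in y$, a contradiction.
\end{proof}

For $k=2$, the next lemma follows from \cite[Section 3.1]{KK2}.

\begin{lem}\label{switch}
Let $V$ be a theory proving a false $\Sigma_1$ sentence, and let $m,k\ge1$. There is a partition $\delta_1,\dots,\delta_k\in\Delta_{m+1}(\PA)$ such that for each $x\in[V]$ and each $l$ there is $y\equiv_mx$ in $[V+\delta_l]$.
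\end{lem}
\begin{proof}
By diagonalization, let $\delta_l$ say that the following rule has output $l$. If the given $\Sigma_1$ sentence has a least witness $c$, look for the lexicographically least pair $(u,i)$ with $u\le c$, $1\le i\le k$ and $\Prf_V^{\Bm}(\gn{\neg\delta_i},u)$, and output $i$. If there is no such $c$ or no such pair, output $1$. The $\delta_l$ are $\Sigma_{m+1}$ and form a partition, so they are $\Delta_{m+1}(\PA)$.

If the conclusion fails at $x$ and $l$, then $V+(x\cap\Bm)\vdash\neg\delta_l$. In a model of $x$, the number $c$ exists and is nonstandard. By \eqref{R}, the least pair $(u,i)$ exists and is standard. Then $\delta_i\in x$ by the rule, and $\neg\delta_i\in x$ by \eqref{R}, a contradiction.
\end{proof}

\paragraph{Decomposing a tree.}
In the sequence $\le_1,\equiv_1,\le_2,\equiv_2,\dots$ each relation contains the next. Let $P$ be a tree with more than one point. Take the last relation $\unlhd$ in the sequence for which $P$ has a least point, meaning a point $q$ with $q\unlhd p$ for all $p$. There are two cases.
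\begin{description}
\item[Sum:] $\unlhd$ is $\equiv_m$. The \emph{pieces} of $P$ are its $(m+1)$-components $P_1,\dots,P_k$, and $k\ge2$. For $p,q$ in different pieces, $p\le_iq$ if and only if $i\le m$.
\item[Cone:] $\unlhd$ is $\le_m$. The \emph{pieces} are the set $P_0$ of $\le_m$-least points and the $m$-components $P_1,\dots,P_k$ of $P\setminus P_0$, and $k\ge1$. For $p,q$ in different pieces, $p\le_iq$ if and only if either $i<m$, or $i=m$ and $p\in P_0$.
\end{description}
In both cases the pieces are smaller trees.

\begin{proof}[Proof of Proposition \ref{sections}]
We first prove the following claim by induction on $|P|$.
\begin{quote}
Let $V$ be a theory proving a false $\Sigma_1$ sentence. Let $q$ be $\unlhd$-least in the tree $P$, where $\unlhd$ is one of $\le_1,\equiv_1,\le_2,\dots$. Then there is an assignment $g\colon S\to P$ that has, for each $x\in[V]$, a section $s$ in $V$ with $s(q)\unlhd x$.
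\end{quote}
For $|P|=1$ put $s(q)=x$. Otherwise we may assume that $\unlhd$ is the last relation having a least point. Indeed, the claim for a later relation $\unlhd'$ with least point $q'$ gives $s(q)\unlhd s(q')\unlhd'x$.

\emph{Sum.} Take $\delta_1,\dots,\delta_k$ from Lemma~\ref{switch}. The induction hypothesis for $P_l$, $V+\delta_l$ and $\equiv_m$ gives an assignment $g_l$. Let $g=g_l$ on $[\delta_l]$. This is an assignment, because $\le_{m+1}$-related points of $S$ contain the same $\delta_l$. Given $x\in[V]$, choose $x_l\equiv_mx$ in $[V+\delta_l]$. Then choose a section of $g_l$ in $V+\delta_l$ whose values are all $\equiv_m$-equivalent to $x_l$. The union of these sections is as required.

\emph{Cone.} Take $\tau_0,\dots,\tau_k$ from Lemma~\ref{branch}. Apply the induction hypothesis to $P_0$, $V+\tau_0$ and $\equiv_m$. For $l\ge1$ apply it to $P_l$, $V+\tau_l$ and $\le_m$, with a least point $q_l$ of $P_l$. This gives assignments $g_0,\dots,g_k$. Let $g=g_l$ on $[\tau_l]$. This is an assignment, because $\tau_1,\dots,\tau_k$ are preserved upward under $\le_m$.

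Given $x\in[V]$, choose $y\le_mx$ in $[V+\tau_0]$, and $z_l\ge_my$ in $[V+\tau_l]$ for $l\ge1$. Choose sections $s_l$ of $g_l$ in $V+\tau_l$ such that the values of $s_0$ are $\equiv_m$-equivalent to $y$, and $s_l(q_l)\le_mz_l$ for $l\ge1$. By (F3), $s_l(q_l)$ is $\le_m$-comparable with $y$. It contains $\tau_l$ and $y$ does not, so $y\le_ms_l(q_l)$. Hence $s=s_0\cup\dots\cup s_k$ is a morphism, and $s(q)\equiv_my\le_mx$. This proves the claim.

To handle the family we use a flexible formula in the style of Mostowski and Kripke \cite{Mos,Kri}. Let $\varepsilon(v)$ be a $\Sigma_1$ formula saying: ``$v$ is the second coordinate of the least coded pair $(u,j)$ such that $u$ is a $W_j$-proof of $\neg\varepsilon(\bar j)$''. If there were such a pair, the least one would give $\PA\vdash\varepsilon(\bar j)$ and $W_j\vdash\neg\varepsilon(\bar j)$. So every $W_j+\varepsilon(\bar j)$ is consistent, and $\exists v\,\varepsilon(v)$ is false. Put
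\[
V=\PA+\exists v\,\varepsilon(v)+\bigcup_j\{\varepsilon(\bar j)\to\theta:\theta\in W_j\}.
\]
Since $\PA$ proves that at most one $v$ satisfies $\varepsilon$, we have $W_j+\varepsilon(\bar j)\vdash V$ for each $j$.

Apply the claim to $V$ and $\le_1$. Given $j$, take $x\in[W_j+\varepsilon(\bar j)]$ and a section $s$ in $V$ with $s(q)\le_1x$. The $\Sigma_1$ sentence $\exists v\,(v\ne\bar j\wedge\varepsilon(v))$ is not in $x$, hence not in $s(q)$. So $\varepsilon(\bar j)$ lies in $s(q)$, and therefore in every $s(p)$. Thus $s$ is a section in $W_j$.
\end{proof}

\begin{cor}\label{ess}
Let $\bP=(P,A)$ be a tree pattern.
\begin{enumerate}
\item If an assignment $f\colon S\to P$ has a section in $T$, then $\sen{f\in A}$ is essentially $\Theta(\bP)$ over $T$.
\item For any pattern $\bQ$, we have $\Theta(\bP)\subseteq\Theta(\bQ)$ if and only if there is a homomorphism $\bP\to\bQ$.
\end{enumerate}
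\end{cor}
\begin{proof}
By composition, a homomorphism gives an inclusion of classes. Suppose $s$ is a section of $f$ in $T$, and $T\vdash\sen{f\in A}\leftrightarrow\sen{g\in B}$ for an assignment $g\colon S\to Q$. Then $g\circ s$ is a homomorphism $\bP\to(Q,B)$. This proves 1. Together with Proposition~\ref{sections} for $T=\PA$, it proves 2.
\end{proof}

\section{Normal forms}

\begin{prop}\label{normal}
From a pattern $\bP$ one can compute reduced tree patterns $\bP_1,\dots,\bP_k$ with $\Theta(\bP)=\bigcup_l\Theta(\bP_l)$. If $\bP$ has a $\le_1$-least point, as the pattern of a Boolean term does, one can take $k=1$.
\end{prop}
\begin{proof}
Since $S$ has a $\le_1$-least point, every assignment has its range in some set $\{q:p\le_1q\}$. So we may assume that $P$ has a $\le_1$-least point.

We unravel one level $m$ at a time. Let $P'$ consist of the pairs $(c,p)$, where $c$ is a strictly $\le_m$-increasing sequence of $\equiv_m$-classes ending with the class of $p$. If $m=1$, we require $c$ to start with the least class. Label $(c,p)$ like $p$. Let $(c,p)\le_i(d,q)$ mean that $p\le_iq$ and, in addition, that $c$ is an initial segment of $d$ if $i=m$, and $c=d$ if $i>m$. Then $P'$ is a frame with a $\le_1$-least point. It satisfies the comparability condition for trees at level $m$, and at every level where $P$ does. The projection $P'\to P$ is a homomorphism.

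Every assignment $f\colon S\to P$ lifts to $P'$. To see this, apply Lemma~\ref{list} to the $\Sigma_m$ sentences expressing $C\le_mf(x)$, one for each $\equiv_m$-class $C$. If $m=1$, move the least class to the head of every list. Obtain $c(x)$ from $L(x)$ by keeping the first entry, and then each entry that is strictly above the last one kept. The class of $f(x)$ is the greatest entry of $L(x)$, so it ends $c(x)$. By the initial segment property, $x\mapsto(c(x),f(x))$ is an assignment. So the class of the pattern is unchanged.

Finitely many such steps give a tree pattern. Take a smallest image of a homomorphism from this pattern to itself. The image is a reduced tree pattern with the same class.
\end{proof}

If a sentence is essentially $\Theta(\bP)$, it lies in some $\Theta(\bP_l)$, and then $\Theta(\bP)=\Theta(\bP_l)$ by the definition of essentiality. So Theorem~\ref{A} covers all pattern classes.

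\begin{lem}\label{flip}
Let $\bP$ be a reduced tree pattern, and let $\bQ$ result from changing the label of one point. Then there is no homomorphism $\bP\to\bQ$.
\end{lem}
\begin{proof}
We use induction on $|P|$. The case $|P|=1$ is clear. Otherwise decompose $P$ as a sum or a cone, and let $P_a$ be the piece containing the changed point. Each piece is reduced, because a homomorphism from a piece to itself extends by the identity to $\bP$.

Suppose $h\colon\bP\to\bQ$ is a homomorphism. By induction, $h(P_a)\not\subseteq P_a$. So one of the following holds.
\begin{enumerate}
\item[(i)] $a\geq1$, and $h(P_a)\subseteq P_l$ for some $l\ge1$ with $l\neq a$. Put $D=P_a$.
\item[(ii)] $P$ is a cone, $a\ge1$, and $h$ maps the least $\equiv_m$-class $D$ of $P_a$ into $P_0$.
\item[(iii)] $P$ is a cone, $a=0$, and $h(P)\subseteq P_l$ for some $l\ge1$. Put $D=P$.
\end{enumerate}
Let $h'$ be $h$ on $D$ and the identity elsewhere. The description of the relations between pieces shows that $h'$ is a morphism. It preserves the labels of $\bP$, since $h(D)$ misses $P_a$. Its range misses $D\cap P_a\neq\emptyset$. This contradicts the assumption that $\bP$ is reduced.
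\end{proof}

\section{Proof of Theorem \ref{A}}

Part 1 is a special case of parts 2 and 3. Let $\bP=(P,A)$.

\subsection{Necessity}

Let $\varphi=\sen{f\in A}$ be essentially $\Theta(\bP)$ and $\Gamma$-exact over $\cT$. Then $E(\Gamma)$ holds by Theorem~\ref{B}. Fix a member $T$ of $\cT$.

First, $f$ maps $[T]$ onto $P$. Otherwise change the label of a point outside $f([T])$, obtaining a pattern $\bQ$. Then $\varphi$ is $T$-equivalent to a member of $\Theta(\bQ)$, so $\Theta(\bP)\subseteq\Theta(\bQ)$. This contradicts Corollary~\ref{ess} and Lemma~\ref{flip}. We now check Definition~\ref{admit}.

(a) Since $\varphi$ is unprovable, $A\ne P$. The sentences
\[
\sen{f\in\up A},\quad\sen{f\in\dn A},\quad\sen{f\in\cl_{\Delta_n}A},\quad\sen{f\in\cl_{\Bn}A}
\]
are consequences of $\varphi$. They lie in $\Sigma_n$, $\Pi_n$, $\Delta_n(\PA)$ and $\Bn$, respectively. So, for each of the six notions, $\Gamma$-conservativity gives $T\vdash\sen{f\in\cl_\Gamma A}$. As $f([T])=P$, we get $\cl_\Gamma A=P$.

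(b) Let $\Gamma$ be $\Delta_n$ or $\SP$. If $\dn A=A$, then $\varphi\in\Pi_n$, so $\varphi$ is $\Sigma_n$-conservative by Lemma~\ref{basic}(1). If $\Gamma=\SP$ and $\up A=A$, then $\varphi$ is $\Pi_n$-conservative by Lemma~\ref{basic}(2). Both conclusions contradict exactness.

(c) In these three cases $\PA+\varphi$ proves a $\Sigma_1$ sentence that is unprovable in $T$, and hence false. So $\varphi$ is false, and $f(\Th(\mathbb N))\notin A$. This point is $\le_1$-least because $f$ is onto.

\subsection{Sufficiency}

We take an assignment with sections and alter it away from those sections, so that its sentence follows from a conservative one. The next lemma provides the alterations.

\begin{lem}\label{alter}
Let $P$ be a tree, $B\subseteq P$, and $g\colon S\to P$ an assignment. Let $\sigma\in\Sigma_n$, $\pi\in\Pi_n$ and $\delta\in\Delta_{n+1}(\PA)$. In each of the following cases there is an assignment $f\colon S\to P$ as described.
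\begin{enumerate}
\item $f\in B$ on $[\pi]\cap g^{-1}(\up B)$, and $f=g$ elsewhere.
\item If $\dn B=P$: $f\in B$ on $[\sigma]$, and $f=g$ elsewhere.
\item If $\cl_{\Bn}B=P$: $f\in B$ on $[\delta]$, and $f=g$ elsewhere.
\item If $\cl_{\Delta_n}B=P$ and $\PA\vdash\sigma\to\pi$: $f\in B$ on $[\sigma]$, and $f=g$ on $[\neg\pi]$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $f$ below is continuous, and $f(x)$ lies in the $n$-component of $g(x)$. So $f$ preserves $\le_m$ for $m<n$. Also, if $x\le_{n+1}y$, then either $f(x)=f(y)$ or $f$ agrees with $g$ at both points. So $f$ preserves $\le_m$ for $m>n$. Only $\le_n$ needs checking.

1. For $p\in\up B$, there is a least $\equiv_n$-class below $p$ that meets $B$. Let $b(p)$ be a point of $B$ in this class, depending only on the class. For $p\notin\up B$ put $b(p)=p$.

The map $b$ preserves $\le_n$. Indeed, let $p\le_nq$. If $p\in\up B$, then $b(p)=b(q)$. If $q\notin\up B$, both points are fixed. In the remaining case $p$ and $b(q)$ are comparable and $p\notin\up B$, so $p\le_nb(q)$.

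Let $f=b\circ g$ on $[\pi]$ and $f=g$ elsewhere. This preserves $\le_n$, because $[\pi]$ is downward closed and $b(p)\le_np$.

2. Apply Lemma~\ref{list} to $\sigma$ and the sentences $\sigma_p=\sen{g\in\up\{p\}}$ for $p\in P$. For $x\in[\sigma]$, let $K(x)$ consist of the $\le_n$-least points of the $n$-component of $g(x)$, together with all $p$ such that $\sigma_p$ is listed before $\sigma$ in $L(x)$. The set $K(x)$ is bounded above by $g(x)$, so it has an upper bound in $B$. Let $f(x)$ be such a bound, depending only on $K(x)$. Off $[\sigma]$ put $f=g$.

Let $x\le_ny$. If $\sigma\in x$, then $K(x)=K(y)$, so $f(x)=f(y)$. If $\sigma\in y\setminus x$, then $g(x)\in K(y)$, so $f(x)=g(x)\le_nf(y)$. If $\sigma\notin y$, then $f=g$ at both points.

3. Choose a point of $B$ in each $\equiv_n$-class. On $[\delta]$, replace $g(x)$ by the chosen point in its class.

4. Choose a point of $B$ and a $\le_n$-least point in each $n$-component. In the component of $g(x)$, let $f(x)$ be the former if $\sigma\in x$, and the latter if $\pi\wedge\neg\sigma\in x$. On $[\neg\pi]$ put $f=g$. This preserves $\le_n$, because $[\sigma]$ and $[\neg\pi]$ are disjoint and upward closed.
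\end{proof}

\begin{prop}\label{real}
Let $(P,A)$ be a tree pattern with $\cl_\Gamma A=P$. Suppose that $\cT$ satisfies $E(\Gamma)$, and also $C(\Bn)$ if $\Gamma=\SP$. Then there is an assignment $f\colon S\to P$, with a section in each $T_j$, such that $\sen{f\in A}$ is hereditarily $\Gamma$-conservative over $\cT$.
\end{prop}
\begin{proof}
First let $\Gamma\neq\SP$, and let $\theta$ be the $\Gamma$-exact sentence constructed in the proof of Theorem~\ref{B}. For $\Gamma\neq\Delta_n$ put $\zeta=\neg\theta$. For $\Gamma=\Delta_n$ we have $\theta=\sigma$ as in \eqref{D}, and we put $\zeta=\neg\pi$. Every $T_j+\zeta$ is consistent. By Proposition~\ref{sections}, some assignment $g\colon S\to P$ has a section in each $T_j+\zeta$.

Apply Lemma~\ref{alter} with $B=A$. Use part 1 for $\Sigma_n$, part 2 for $\Pi_n$, part 3 for $\Bn$ and part 4 for $\Delta_n$. For $\Sigma_n\wedge\Pi_n$, where $\theta=\sigma\vee\pi$, use part 2 and then part 1. We obtain $f$ with $f=g$ on $[\zeta]$ and $f\in A$ on $[\theta]$. So the sections of $g$ are sections of $f$, and $\sen{f\in A}$ follows from $\theta$.

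Now let $\Gamma=\SP$, and put $W_j=T_j+H_{\Bn}$. By Lemma~\ref{fix}, some $\sigma_0\in\Sigma_n$ is hereditarily $\Pi_n$-conservative over $\cT$ and unprovable in every $W_j$. Take an assignment to $P$ with a section in each $W_j+\neg\sigma_0$. Since $\dn\up A=P$, we may apply Lemma~\ref{alter}(2) to it, with $\sigma_0$ and $B=\up A$. The resulting assignment $g$ has a section $s_j$ in each $W_j$. The $\Sigma_n$ sentence $\sigma=\sen{g\in\up A}$ follows from $\sigma_0$, so it is hereditarily $\Pi_n$-conservative.

Let $X$ be the set of sentences $\chi$ such that, for some $j$, $g$ has no section $s$ in $T_j$ with $\chi\in s(p)$ for all $p\in\up A$. Such sections are the models of a propositional theory in the atoms ``$\theta\in s(p)$'', and this theory is r.e.\ uniformly in $j$ and $\chi$. By compactness, $X$ is r.e. It is clearly closed under $\PA$-equivalence.

If $\alpha\in H_{\Sigma_n}(\cT+\sigma)$, then $\sigma\to\alpha$ lies in $H_{\Bn}(\cT)$. Hence $\alpha\in s_j(p)$ for all $j$ and all $p\in\up A$. So $X$ contains no finite conjunction of members of $H_{\Sigma_n}(\cT+\sigma)$. Lemma~\ref{fix} gives $\chi\in\Sigma_n\setminus X$ such that $\pi=\neg\chi$ is hereditarily $\Sigma_n$-conservative over $\cT+\sigma$.

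Apply Lemma~\ref{alter}(1) to $g$, $\pi$ and $B=A$. We obtain $f$ with $f\in A$ on $[\sigma\wedge\pi]$ and $f=g$ elsewhere. The sections given by $\chi\notin X$ avoid $[\sigma\wedge\pi]$, so they are sections of $f$. By Lemma~\ref{basic}(3), $\sen{f\in A}$ is hereditarily $\SP$-conservative.
\end{proof}

For exactness we enlarge the pattern without changing its class. Define the \emph{next} notions after $\Gamma$ by
\begin{gather*}
\Delta_n\mapsto\SP,\qquad\SP\mapsto\Sigma_n\text{ and }\Pi_n,\qquad\Sigma_n\mapsto\Pi_n,\qquad\Pi_n\mapsto\Sigma_n,\\
\Sigma_n\wedge\Pi_n\mapsto\Bn,\qquad\Bn\mapsto\Delta_{n+1}.
\end{gather*}

\begin{lem}\label{enlarge}
If a tree pattern $\bP$ admits $\Gamma$, there is a tree pattern $(P',A')$ with the same class such that $\cl_\Gamma A'=P'$, and $\cl_{\Gamma'}A'\neq P'$ for each next notion $\Gamma'$.
\end{lem}
\begin{proof}
We adjoin copies of existing points at a level $m$. A copy $q'$ of $q$ has the label of $q$, satisfies $q'\equiv_iq$ for $i<m$, and is $\le_i$-related only to itself for $i>m$. Its position under $\le_m$ is given by one of three operations.
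\begin{enumerate}
\item[(G)] Given $p\le_mq_1\le_m\dots\le_mq_k$, graft a strict chain $q_1'<_m\dots<_mq_k'$ above $p$. It lies above exactly the old points that are $\le_mp$, and below no old point.
\item[(N)] For $m\ge2$, given $q_1\le_m\dots\le_mq_k$, add a strict chain of copies as a new $m$-component.
\item[(R)] For $m=1$, add a copy of a $\le_1$-least point strictly below all old points.
\end{enumerate}
Each operation gives a tree. The inclusion and the map sending copies to their originals are homomorphisms, so the class is unchanged.

Below, $a,b$ denote points of $A$ and $z$ a point outside $A$. The required points exist by Definition~\ref{admit}. The level is $n$ unless stated otherwise. Each step preserves the property that the $\Gamma$-closure of the points with label $1$ is the whole tree.

For $\Bn$, use (N) at level $n+1$ on a single point $z$. Then $z'\notin\cl_{\Delta_{n+1}}A'$.

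For $\Sigma_n\wedge\Pi_n$, take $a\le_nz\le_nb$ and graft $z'<_nb'$ above $a$. Then $z'\notin\cl_{\Bn}A'$.

For $\Sigma_n$, take $a\le_nz$ and graft $z'$ above $a$. Then $z'\notin\dn A'$.

In the other three cases, first add a point $z^*$ with label $0$ that has no other point below it and has a point with label $1$ above it. For $n\ge2$, use (N) on some $z\le_na$. For $n=1$, use (R) and condition (c). Then $z^*\notin\up A'$, which settles $\Pi_n$.

For $\SP$, also take $a\le_nz$ and graft $z'$ above $a$. Then $z^*\notin\up A'$ and $z'\notin\dn A'$.

For $\Delta_n$, also graft a copy of $z^*$ above $z^*$. This copy lies in $\up\dn A'$ but not in $\up A'\cup\dn A'$.
\end{proof}

Now suppose that $\bP$ admits $\Gamma$ and that $\cT$ satisfies the condition in part 2 or part 3 of Theorem~\ref{A}. Note that $C(\Bn)$ implies $E(\SP)$. Apply Proposition~\ref{real} to the pattern $(P',A')$ of Lemma~\ref{enlarge}, and put $\varphi=\sen{f\in A'}$. This sentence is hereditarily $\Gamma$-conservative over $\cT$. By Corollary~\ref{ess}, it is essentially $\Theta(\bP)$ over $\cT$.

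Since $f$ maps every $[T_j]$ onto $P'$, the sentence $\sen{f\in\cl_{\Gamma'}A'}$ is a new consequence of $\varphi$ for each next notion $\Gamma'$. These sentences have the forms required for $\Gamma$-exactness. For $\Gamma=\Delta_n$, the sentence is the disjunction of the two consequences $\sen{f\in\up A'}\in\Sigma_n$ and $\sen{f\in\dn A'}\in\Pi_n$. This completes the proof of Theorem~\ref{A}.\qed

\section{Consequences and examples}\label{s:ex}

\begin{cor}
Given any pattern $\bP$ and any $\Gamma$, it is decidable whether some sentence is essentially $\Theta(\bP)$ and $\Gamma$-exact over a theory $T$. The answer does not depend on $T$.
\end{cor}
\begin{proof}
Compute $\bP_1,\dots,\bP_k$ by Proposition~\ref{normal}. By Corollary~\ref{ess} and Theorem~\ref{A}, the answer is yes exactly when some $\bP_l$ admits $\Gamma$ and receives a homomorphism from each of the others.
\end{proof}

Let $w=w_0\dots w_k$ be an alternating binary word with $k\ge1$. Given $\sigma_1,\dots,\sigma_k\in\Sigma_m$ with $\PA\vdash\sigma_{l+1}\to\sigma_l$, form the Boolean combination that has truth value $w_l$ when exactly $l$ of them hold. Let $D_m(w)$ be the class of these sentences. These classes are the levels of the difference hierarchy, and their union is $\Bm$. For instance,
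\[
D_m(01)=\Sigma_m,\quad D_m(10)=\Pi_m,\quad D_m(010)=\Sigma_m\wedge\Pi_m,\quad D_m(101)=\Sigma_m\vee\Pi_m.
\]

\begin{cor}\label{diff}
Over any theory, a $\Gamma$-exact, essentially $D_m(w)$ sentence always exists if $m>n$, and never exists if $m<n$. For $m=n$ it exists exactly under the following condition on $w$.
\[
\begin{array}{c|l|l}
\Gamma&n\ge2&n=1\\ \hline
\Delta_n&w\ne10&\text{begins with }0\\
\SP&\text{length}\ge3&\text{length}\ge3,\text{ begins with }0\\
\Sigma_n&\text{begins with }1&\text{begins with }1\\
\Pi_n&\text{ends with }1&\text{begins with }0,\text{ ends with }1\\
\Sigma_n\wedge\Pi_n&\text{begins and ends with }1&\text{begins and ends with }1\\
\Bn&\text{never}&\text{never}
\end{array}
\]
\end{cor}
\begin{proof}
$D_m(w)$ is the class of a strict $\le_m$-chain labelled by $w$. This pattern is reduced, because a homomorphism from it to itself is strictly increasing. The statement is now read off from Definition~\ref{admit}.
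\end{proof}

To recover \cite[Theorem 10.3]{KK}, two further cases remain. For $m\geq2$, $\Delta_m(\PA)$ is the class of two $\equiv_{m-1}$-equivalent, $\le_m$-incomparable points with different labels. This pattern admits every $\Gamma$ of level $n<m$. For $\Theta=\Bm\supseteq\Gamma^*$, take any word of length at least $4$ allowed by Corollary~\ref{diff}. The resulting sentence is not $T$-equivalent to a $\Sigma_m\wedge\Pi_m$ sentence, so it is essentially $\Bm$ in the sense of \cite{KK}. The two exceptions in that theorem are the entries for $w=010$ in the rows $\Sigma_n$ and $\Pi_n$.

\begin{ex}[Obstructions far above $\Gamma$]
Let $m\ge2$. Consider the class of sentences $(\rho\wedge\sigma)\vee(\rho'\wedge\pi)$, where $\rho,\rho'\in\Sigma_1$ are $\PA$-exclusive, $\sigma\in\Sigma_m$ and $\pi\in\Pi_m$. Its reduced pattern has a point with label $0$ strictly $\le_1$-below two $\le_1$-incomparable $\le_m$-chains, labelled $01$ and $10$. It admits $\Pi_1$ but not $\Sigma_1$, although the class contains $\Sigma_m\cup\Pi_m$.
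\end{ex}

\begin{ex}[Below $\Gamma^*$]
For $n\ge2$, the pattern with two $\equiv_{n-1}$-equivalent $n$-components, the chains $01$ and $10$, admits $\SP$. It maps homomorphically into both chains $010$ and $101$. So over every theory there is a $\SP$-exact sentence in $(\Sigma_n\wedge\Pi_n)\cap(\Sigma_n\vee\Pi_n)$, a class strictly smaller than $\Gamma^*$.
\end{ex}

\begin{ex}[Theorem \ref{A}(2) fails for $\SP$]\label{fail}
Let $\delta\in\Sigma_1$ be independent of $\PA$. Let $\sigma$ be the sentence $\tau_1$ of Lemma~\ref{branch} for $V=\PA$, $m=2$ and $k=1$. Put
\[
T=\PA+(\delta\leftrightarrow\sigma),\qquad U=\PA+(\delta\leftrightarrow\neg\sigma).
\]
Both $[\delta]$ and $[\neg\delta]$ contain points $y\le_2z$ with $\sigma\in z\setminus y$. So $(T,U)$ satisfies $C(\Sigma_2)$ and $C(\Pi_2)$. The pattern of $\Sigma_2\wedge\Pi_2$ admits $\Sigma_2\dn\Pi_2$.

Suppose that $\alpha\wedge\beta$, with $\alpha\in\Sigma_2$ and $\beta\in\Pi_2$, is hereditarily $\Sigma_2\dn\Pi_2$-conservative over $(T,U)$. We have $H_{\Pi_2}\vdash\neg\sigma$ and $H_{\Sigma_2}\vdash\sigma$. By Lemmas \ref{basic} and \ref{nec}, $\PA$ proves $\sigma\to\alpha$ and $\neg\sigma\to\beta$. Hence
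\[
T\vdash\alpha\wedge\beta\leftrightarrow(\neg\delta\wedge\alpha)\vee(\delta\wedge\beta).
\]
The right side is $\Sigma_2\vee\Pi_2$. So $\alpha\wedge\beta$ is not essentially $\Sigma_2\wedge\Pi_2$.
\end{ex}

\end{document}
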